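\documentclass[12pt,leqno]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{lemma}{\indent\sc Lemma}[section]
\newtheorem{prop}[lemma]{\indent\sc Proposition}
\newtheorem{theorem}[lemma]{\indent\sc Theorem}

\begin{document}

\title{Sharp universal estimates of densities for symmetric jump L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a lower estimate, valid at all points, for every symmetric jump L\'evy process with a bounded transition density. For processes with bounded jumps it is two-sided: the density equals a saddle point kernel up to a factor $e^{O(1/t)}$, uniformly in space. We deduce Gaussian and Poisson type lower bounds with optimal constants, treat tempered stable processes with singular L\'evy measures, and prove a conjecture of Jacob, Knopova, Landwehr and Schilling.
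\end{abstract}

\section{Introduction}

Throughout the paper $\nu$ is a L\'evy measure on $\Rd$, $d\geq 1$, which has infinite mass and is invariant under $y\mapsto -y$. We put
\[
  \Phi(\xi)=\int \bigl(1-\cos(\xi\cdot y)\bigr)\,\nu(dy),\qquad \xi\in\Rd,
\]
and write $P_t$ for the probability measure with characteristic function $e^{-t\Phi}$. Our basic hypothesis at time $t$ is
\begin{equation}\tag{{\bf B}}\label{B}
  \int_{\Rd} e^{-t\Phi(\xi)}\,d\xi<\infty .
\end{equation}
It says exactly that $P_t$ has a bounded density, and it persists at later times. The continuous version of the density is denoted by $p_t$.

A stronger hypothesis is common in the literature. Let $\Psi(s)=\sup_{|\xi|\leq s}\Phi(\xi)$ and $1/h(t)=\sup\{s:\Psi(s)=1/t\}$. One asks for $M_0>0$ and $t_p\in(0,\infty]$ such that
\begin{equation}\tag{{\bf A1}}\label{A1}
  \int_{\Rd} e^{-t\Phi(\xi)}|\xi|\,d\xi\leq M_0\,h(t)^{-d-1},\qquad 0<t<t_p .
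\end{equation}
Under \eqref{A1}, Sztonyk \cite[Theorems 1.1 and 1.2]{Sz} proved the lower bounds
\begin{align}
  p_t(x)&\geq c_1h(t)^{-d}e^{-c_2|x|^2/t}, && t>c_3,\ |x|\leq c_4t,\label{old1}\\
  p_t(x)&\geq c_1e^{-c_2|x|\log(c_3|x|/t)}, && t<t_p,\ |x|\geq r_0\vee c_4t.\label{old2}
\end{align}
The first requires $t_p=\infty$. The second requires that $\nu$ dominate a positive multiple of the Lebesgue measure on $B(0,r_0)$. We shall derive both from a single estimate, which needs only \eqref{B} and has the exact exponent.

For $r>0$ let $\nu_r$ be the restriction of $\nu$ to $\{|y|\leq r\}$, and let $\bar\nu_r=\nu-\nu_r$. We write $\Phi_r$ and $p^r_t$ for the exponent and the density associated with $\nu_r$, and $\bar P^r_t$ for the compound Poisson law with L\'evy measure $t\bar\nu_r$. Put
\[
  \Lambda_r(\xi)=\int\bigl(\cosh(\xi\cdot y)-1\bigr)\,\nu_r(dy),\qquad
  I_{t,r}(x)=\sup_{\xi\in\Rd}\bigl(\xi\cdot x-t\Lambda_r(\xi)\bigr),
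\]
and $Q_r=\nabla^2\Lambda_r(0)=\int yy^{T}\nu_r(dy)$. Under \eqref{B} the supremum is attained at the unique $\xi=\xi_{t,r}(x)$ with $t\nabla\Lambda_r(\xi)=x$. With this $\xi$ we define
\[
  q_{t,r}(x)=\frac{(2\pi)^{-d/2}\,e^{-I_{t,r}(x)}}{\sqrt{\det\bigl(r^2\,\Id+t\nabla^2\Lambda_r(\xi)\bigr)}},
  \qquad
  \omega_{t,r}=\max_{|z|\leq r}\,\log\frac{p^r_t(0)}{p^r_t(z)} .
\]
Our main theorem says that the oscillation $\omega_{t,r}$ near the origin controls the density in the whole space.

\begin{theorem}\label{main}
There is a constant $L$, depending only on $d$, with the following property. If \eqref{B} holds at time $t$, then for every $r>0$ the number $\omega_{t,r}$ is finite, and for all $x\in\Rd$
\begin{equation}\label{mainlow}
  p_t(x)\geq e^{-2L\omega_{t,r}}\;p_t(0)\,\frac{q_{t,r}(x)}{q_{t,r}(0)},
\end{equation}
\begin{equation}\label{maintwo}
  e^{-L\omega_{t,r}}\;q_{t,r}*\bar P^r_t(x)\leq p_t(x)\leq e^{L\omega_{t,r}}\;q_{t,r}*\bar P^r_t(x).
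\end{equation}
The error term satisfies the following bounds.
\begin{enumerate}
\item If \eqref{B} holds at $t_0$, then $\omega_{t,r}\leq c/t$ for $t\geq t_0$, where $c=c(\nu,r,t_0)$.
\item If \eqref{A1} holds, then $\omega_{t,h(t)}\leq c$ for $0<t<t_p$, where $c=c(d,M_0)$.
\end{enumerate}
\end{theorem}

We write $f\asymp g$ when $f/g$ lies between two positive constants. Under \eqref{A1} the theorem gives $p_t\asymp q_{t,h(t)}*\bar P_t^{h(t)}$ for all $t<t_p$ and all $x$. Bounds in such a convolution form appear in \cite{Kn}, but with different kernels on the two sides: an indicator function below and $e^{-c|x|\log(1+|x|)}$ above.

The next two theorems improve \eqref{old1} and \eqref{old2}.

\begin{theorem}\label{gauss}
\begin{enumerate}
\item If \eqref{B} holds at $t_0$, then for every $r>0$ there is $c$ such that
\[
  p_t(x)\geq p_t(0)\exp\Bigl\{-\Bigl(1+\frac ct\Bigr)\frac{Q_r^{-1}x\cdot x}{2t}-\frac ct\Bigr\},
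  \qquad t\geq t_0,\ x\in\Rd .
\]
\item If \eqref{A1} holds, then there are $c_1,c_2>0$, depending only on $d$ and $M_0$, such that
\[
  p_t(x)\geq c_1h(t)^{-d}e^{-c_2|x|^2/h(t)^2},\qquad 0<t<t_p,\ x\in\Rd .
\]
\end{enumerate}
\end{theorem}

One always has $p_t(0)\geq c(d)h(t)^{-d}$. So the first part gives \eqref{old1} without \eqref{A1} and without the restriction $|x|\leq c_4t$. For bounded jumps its quadratic form is that of the central limit theorem.

Let $\|\cdot\|_r$ be the norm whose unit ball is the convex hull of $\supp\nu_r$.

\begin{theorem}\label{poisson}
Let $r>0$ and $\varepsilon>0$.
\begin{enumerate}
\item If \eqref{B} holds at $t_0$, then there is $c$ such that
\begin{equation}\label{xlogx}
  p_t(x)\geq p_t(0)\exp\Bigl\{-(1+\varepsilon)\|x\|_r\log\frac{|x|}{t}\Bigr\}
\end{equation}
for $t\geq t_0$ and $|x|\geq ct$.
\item Suppose that \eqref{A1} holds and that some convolution power of a finite measure $\gamma\leq\nu_r$ has a nonzero absolutely continuous part. Then there are $c,c'$ such that \eqref{xlogx} holds for all $t>0$ and $|x|\geq c(1\vee t)$, while $p_t(x)\geq p_t(0)(t/e)^{c'}$ for $t\leq1$ and $|x|\leq c$.
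\end{enumerate}
\end{theorem}

In the first part $\nu$ may be purely atomic. The second part allows every nondegenerate symmetric stable measure, however singular its spherical part, because $d$ jumps in independent directions have an absolutely continuous sum. It also contains \eqref{old2}: there $\|x\|_{r_0}=|x|/r_0$, and $p_t(0)\geq c(d)e^{-t\Psi(1)}$. The constant $2/r_0$ of \cite[Lemma 3.3]{Sz} becomes $(1+\varepsilon)/r_0$, and $1/r_0$ is optimal (Section \ref{bounded}).

We first apply these results to processes with bounded jumps.

\begin{theorem}\label{trunc}
Let $\supp\nu\subset\{|y|\leq r\}$ and let \eqref{B} hold at $t_0$. There is $c$ such that for all $t\geq t_0$ and $x\in\Rd$, with $\xi=\xi_{t,r}(x)$,
\begin{equation}\label{saddle}
  e^{-c/t}\leq (2\pi t)^{d/2}\sqrt{\det\nabla^2\Lambda_r(\xi)}\;e^{I_{t,r}(x)}\,p_t(x)\leq e^{c/t}.
\end{equation}
If in addition $\nu(dy)\asymp dy$ on $\{r/2<|y|<r\}$, then
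\begin{equation}\label{explicit}
  p_t(x)\asymp (t+|x|)^{-d/2}\Bigl[\log\Bigl(e+\frac{|x|}{t}\Bigr)\Bigr]^{(d-1)/2}e^{-I_{t,r}(x)},
  \qquad t\geq t_0,\ x\in\Rd .
\end{equation}
\end{theorem}

Formula \eqref{explicit} applies, with any $t_0>0$, to the truncated measures of \cite[Theorem 1.3]{Sz}. In that theorem, as in \cite{CKK1}, the upper and lower bounds have different constants in the exponents.

The closest results of the type \eqref{saddle} known to us are the following. Knopova and Schilling \cite[Theorem 6]{KS} proved the upper bound $p_t(x)\leq p_t(0)e^{-I_{t,r}(x)}$. For $d=1$, Knopova and Kulik \cite{KK} obtained the saddle point asymptotics as $t+|x|\to\infty$, $t\geq t_0$, under regularity, Cram\'er and tail conditions on $\nu$. They allow nonsymmetric measures and light unbounded tails, and they mention that a multidimensional extension is possible. For symmetric bounded jumps, \eqref{saddle} holds in every dimension, has a uniform rate, and assumes only that the density is bounded.

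For fixed $r$ and $t\to0$ our estimate is sharp only up to the factor $e^{\pm L\omega_{t,r}}$. Under the assumptions of Theorem \ref{poisson}(2) this is at most a power of $t$. Proposition \ref{optimal} shows that such a loss is unavoidable with the kernel $q_{t,r}$.

We next consider tempered stable processes.

\begin{theorem}\label{tempered}
Let $m>0$, $\beta\in(0,1]$, $\alpha\in(0,2)$ and $\kappa\leq 1+\alpha$. Let $\mu$ be a finite symmetric measure on the unit sphere which is not concentrated on a proper linear subspace. If
\[
  \nu(A)\asymp\int\!\!\int_0^\infty \mathbf 1_A(s\theta)\,s^{-1-\alpha}(1+s)^{\kappa}e^{-ms^\beta}\,ds\,\mu(d\theta),
\]
then there are $c_1,c_2>0$ such that
\[
  p_t(x)\geq c_1t^{-d/2}\bigl(e^{-c_2|x|^2/t}+e^{-c_2|x|^\beta}\bigr),\qquad t\geq1,\ x\in\Rd .
\]
\end{theorem}

An upper bound of the same form holds for large $t$ by \cite[Theorem 1.4]{Sz}. The corresponding lower bound was proved there only for $\mu$ comparable with the surface measure; see also \cite{CKK2}.

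Our last result proves Conjecture 1.1 of Jacob, Knopova, Landwehr and Schilling \cite{JKLS}. We know of no earlier proof.

\begin{theorem}\label{metric}
Let $p_t$ be the density of a symmetric L\'evy process, possibly with a Gaussian part, whose characteristic function at time $t$ is integrable. Then
$\delta_t(x,y)=\sqrt{\log\bigl(p_t(0)/p_t(x-y)\bigr)}$ is a metric on $\Rd$.
\end{theorem}

The proofs use several earlier ideas. Exponential tilting to the saddle point is classical \cite{Dan}, and so is smoothing by a kernel with compactly supported Fourier transform \cite{Sto}. Together they estimate local averages of the density. To pass from averages to values we use the inequality of Lemma \ref{product}. It was discovered by Regev and Stephens-Davidowitz \cite{RSD} for Gaussian sums over lattices, and Price \cite{Pr} carried it over to heat kernels on finite abelian groups. We prove it for L\'evy densities by Ginibre's duplication of variables \cite{Gin}, followed by the Cauchy--Schwarz step of \cite{RSD}. Theorem \ref{gauss}(2) is a quick consequence of this inequality. The main new step is Proposition \ref{core}. It rests on the fact that the inequality is unchanged by tilting.

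Among other related papers, \cite{KSz} and \cite{GS} study conditions like \eqref{A1} and their consequences for densities, and \cite{GKPZ} gives logarithmic asymptotics for finite L\'evy measures with light tails.

\section{Preliminaries}

We write $|\gamma|$ for the mass of a measure $\gamma$. We have
\begin{equation}\label{split}
  \Phi-2|\bar\nu_r|\leq\Phi_r\leq\Phi,\qquad p_t=p^r_t*\bar P^r_t .
\end{equation}
Thus \eqref{B} for $\nu$ implies \eqref{B} for $\nu_r$, and the next two lemmas apply to $p^r_t$ as well. Under \eqref{B} the matrix $Q_r$ is positive definite, since otherwise $\Phi_r$ would be invariant under translations in some direction. Moreover,
\begin{equation}\label{hess}
  \nabla^2\Lambda_r(\xi)=\int yy^T\cosh(\xi\cdot y)\,\nu_r(dy)\geq Q_r .
\end{equation}
Hence $\xi_{t,r}(x)$ is well defined, and $I_{t,r}(x)\leq Q_r^{-1}x\cdot x/(2t)$.

\begin{lemma}\label{product}
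If \eqref{B} holds, then for all $x,y\in\Rd$
\[
  p_t(x+y)\,p_t(x-y)\,p_t(0)^2\geq p_t(x)^2\,p_t(y)^2 .
\]
The same is true if a nonnegative quadratic form is added to $\Phi$.
\end{lemma}

\begin{proof}
Let $k(v,w)=e^{-t\Phi(v+w)-t\Phi(v-w)}$, which is integrable on $\mathbb R^{2d}$. Fourier inversion and the substitution $(v+w,v-w)$ give
\[
  p_t(a+b)\,p_t(a-b)=\frac{2^d}{(2\pi)^{2d}}\iint e^{2i(v\cdot a+w\cdot b)}k(v,w)\,dv\,dw .
\]
With or without an added quadratic form, we have
\[
  \Phi(v+w)+\Phi(v-w)=2\Phi(v)+2\Phi(w)-2\int(1-\cos(v\cdot y))(1-\cos(w\cdot y))\,\nu(dy).
\]
For $\mathbf y=(y_1,\dots,y_n)$ put $F_{\mathbf y}(v)=e^{-2t\Phi(v)}\prod_{j=1}^n(1-\cos(v\cdot y_j))$. Expanding the exponential we obtain
\[
  k(v,w)=\sum_{n\geq0}\frac{(2t)^n}{n!}\int F_{\mathbf y}(v)F_{\mathbf y}(w)\,\nu^{\otimes n}(d\mathbf y).
\]
Each $F_{\mathbf y}$ is nonnegative, even and integrable, so its Fourier transform $\widehat F_{\mathbf y}$ is real. All terms are nonnegative and $k$ is integrable, so Fubini's theorem yields
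\[
  p_t(a+b)\,p_t(a-b)=\frac{2^d}{(2\pi)^{2d}}\sum_{n\geq0}\frac{(2t)^n}{n!}\int\widehat F_{\mathbf y}(2a)\widehat F_{\mathbf y}(2b)\,\nu^{\otimes n}(d\mathbf y).
\]
By the Cauchy--Schwarz inequality,
$[p_t(a+b)p_t(a-b)]^2\leq p_t(2a)p_t(0)\cdot p_t(2b)p_t(0)$.
Take $a=(x+y)/2$ and $b=(x-y)/2$.
\end{proof}

We put $g_t(x)=\log(p_t(0)/p_t(x))\geq0$, and define $g^r_t$ from $p^r_t$ in the same way. The argument for part 3 below is Price's \cite{Pr}.

\begin{lemma}\label{sub}
If \eqref{B} holds at time $t$, then $p_t>0$ everywhere, and:
\begin{enumerate}
\item $g_t(x+y)+g_t(x-y)\leq 2g_t(x)+2g_t(y)$ for all $x,y$;
\item $g_t(x)\leq 4(1+|x|^2/\rho^2)\max_{|z|\leq\rho}g_t(z)$ for all $x$ and all $\rho>0$;
\item $g_t\leq g^r_t$ for every $r>0$, and $g_s\leq g_t$ for $s\geq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{product} gives $p_t(2x)p_t(0)^3\geq p_t(x)^4$. Since $p_t$ is positive near the origin, it is positive everywhere. Part 1 restates Lemma \ref{product}. Part 2 follows by iterating $g_t(2x)\leq4g_t(x)$.

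For a symmetric probability measure $\pi$, Lemma \ref{product} and the inequality between the arithmetic and geometric means give
\[
  p_t*\pi(x)=\int\frac{p_t(x+y)+p_t(x-y)}{2}\,\pi(dy)\geq\frac{p_t(x)}{p_t(0)}\;p_t*\pi(0).
\]
Applying this to $p^r_t*\bar P^r_t$ and to $p_t*P_{s-t}$ proves part 3.
\end{proof}

In particular $\omega_{t,r}$ is finite and nonincreasing in $t$. We now estimate it. We use the inequality
\begin{equation}\label{tail}
  L_0\int(1\wedge s^2|y|^2)\,\nu(dy)\leq\Psi(s),\qquad s>0,
\end{equation}
where $L_0=L_0(d)>0$; see \cite[Proposition 1]{KSz}.

\begin{lemma}\label{omega}
\begin{enumerate}
\item If \eqref{B} holds at $t_0$, then $\omega_{t,r}\leq c/t$ for $t\geq t_0$, where $c=c(\nu,r,t_0)$.
\item If \eqref{A1} holds, then $g_t^{h(t)}(x)\leq c\,(1+|x|^2/h(t)^2)$ for $t<t_p$ and $x\in\Rd$, where $c=c(d,M_0)$.
\item Under the assumptions of Theorem \ref{poisson}(2), $\omega_{t,r}\leq c\log(e/t)$ for $t\leq1$, where $c=c(\nu,r)$.
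\end{enumerate}
\end{lemma}

\begin{proof}
1. By the Riemann--Lebesgue lemma, $\Phi_r(\eta)\to\infty$ as $|\eta|\to\infty$. So $\Phi_r$ has no zero $\eta\neq0$, because all integer multiples of a zero are zeros. Since $Q_r$ is positive definite, we get $c_1(|\eta|^2\wedge1)\leq\Phi_r(\eta)\leq c_2|\eta|^2$. Hence $p^r_t(0)\geq c_3t^{-d/2}$. For $|z|\leq r$ and $t\geq t_0$,
\[
  p^r_t(0)-p^r_t(z)\leq r^2\int_{|\eta|\leq1}|\eta|^2e^{-c_1t|\eta|^2}d\eta+2e^{-c_1(t-t_0)}\int e^{-t_0\Phi_r(\eta)}d\eta\leq c_4t^{-d/2-1}.
\]
This proves the claim for large $t$. For the remaining $t$ use $\omega_{t,r}\leq\omega_{t_0,r}$.

2. Let $r=h(t)$. Since $t\Phi(\eta)\leq1$ for $|\eta|\leq1/r$, we have
\begin{equation}\label{diag}
  p^r_t(0)\geq p_t(0)\geq c(d)\,h(t)^{-d}.
\end{equation}
By \eqref{tail}, $t|\bar\nu_r|\leq1/L_0$. Then \eqref{split} and \eqref{A1} give
\[
  p^r_t(0)-p^r_t(z)\leq|z|\int|\eta|e^{-t\Phi_r(\eta)}d\eta\leq e^{2/L_0}M_0|z|\,h(t)^{-d-1}.
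\]
Thus $g^r_t(z)\leq\log2$ for $|z|\leq c_1h(t)$, where $c_1=c_1(d,M_0)$, and Lemma \ref{sub}(2) applies.

3. Restrict the integral in \eqref{A1} to $|\eta|\leq1/h(t/2)$, where $t\Phi\leq2$. This gives $h(t/2)\geq c_1h(t)$, so $h(t)\geq t^{c_2}$ for small $t$. Splitting the Fourier integral at $|\eta|=1/h(t)$ and using \eqref{A1}, we get $p_t(0)\leq c_3h(t)^{-d}$. By \eqref{split}, $p^r_t(0)\leq t^{-c_4}$ for small $t$.

Averaging $\gamma$ with its reflection, we may assume that it is symmetric. For some $n$ the measure $\gamma^{*n}$ dominates $f(y)\,dy$, where $f\geq0$ is bounded and has a positive integral. It also dominates $f(-y)\,dy$. The convolution of these two functions is continuous and positive at $0$. Hence $\gamma^{*2n}\geq c_5\,dy$ on some ball $B(0,2\rho)$.

Let $P'_t$ be the semigroup with L\'evy measure $\nu_r-\gamma$. For small $t$ we have $P'_t(B(0,\rho))\geq1/2$. Keeping only the term with $2n$ jumps from $\gamma$, we obtain
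\[
  p^r_t(z)\geq \frac{c_5}{2}\,e^{-t|\gamma|}\frac{t^{2n}}{(2n)!},\qquad|z|\leq\rho .
\]
So $g^r_t(z)\leq c_6\log(1/t)$ for $|z|\leq\rho$ and small $t$. Parts 2 and 3 of Lemma \ref{sub} finish the proof.
\end{proof}

\section{Lower and upper estimates}

Let $\tau_{t,r}$ be the operator norm of $r^2(r^2\Id+tQ_r)^{-1}$. Replacing $\nu$ by the image of $t\nu_r$ under $y\mapsto y/r$ reduces statements about $p^r_t$ to the case $t=r=1$. Indeed, $p^r_t(x)$, $q_{t,r}(x)$ and $I_{t,r}(x)$ turn into $r^dp^r_t(rx)$, $r^dq_{t,r}(rx)$ and $I_{t,r}(rx)$, while $\omega_{t,r}$ and $\tau_{t,r}$ are unchanged.

Up to and including Proposition \ref{core} we therefore assume that $\supp\nu\subset\{|y|\leq1\}$ and that \eqref{B} holds at $t=1$. We drop the indices $t=r=1$. The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line.

Fix $x\in\Rd$, let $\xi$ solve $\nabla\Lambda(\xi)=x$, and put
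\[
  u(z)=e^{\xi\cdot(x+z)-\Lambda(\xi)}p(x+z),\qquad S=\nabla^2\Lambda(\xi),\qquad V=\frac{(2\pi)^{-d/2}}{\sqrt{\det(\Id+S)}} .
\]
Then
\begin{equation}\label{ratio}
  p(x)=e^{-I(x)}u(0),\qquad q(x)=e^{-I(x)}V,
\end{equation}
so we have to compare $u(0)$ with $V$.

Since $\nu$ has bounded support, $\int e^{w\cdot y}p(y)\,dy=e^{\Lambda(w)}$ for all $w\in\mathbb C^d$; see \cite[Theorem 25.17]{Sato}. Taking $w=\xi+i\eta$, we see that $u$ is a probability density with
\begin{equation}\label{uhat}
  \int e^{i\eta\cdot z}u(z)\,dz=e^{-\varphi(\eta)-i\psi(\eta)},
\end{equation}
where
\begin{align*}
  \varphi(\eta)&=\int\bigl(1-\cos(\eta\cdot y)\bigr)\cosh(\xi\cdot y)\,\nu(dy),\\
  \psi(\eta)&=\int\bigl(\eta\cdot y-\sin(\eta\cdot y)\bigr)\sinh(\xi\cdot y)\,\nu(dy).
\end{align*}
The first assertion of the next lemma is the upper bound of \cite{KS}.

\begin{lemma}\label{upper}
We have $g\geq I$ and $\tau\leq1\wedge4\omega$.
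\end{lemma}

\begin{proof}
Since $\varphi\geq\Phi$, Fourier inversion gives $u(0)\leq p(0)$. By \eqref{ratio}, $g(x)\geq I(x)$, and $x$ was arbitrary.

Let $\lambda$ be the smallest eigenvalue of $Q$, with a unit eigenvector $\theta$, so that $\tau=1/(1+\lambda)\leq1$. Put $s=\tau/2$. As $\cosh a-1\leq a^2$ for $|a|\leq1$,
\[
  \omega\geq g(\theta)\geq I(\theta)\geq s-\Lambda(s\theta)\geq s-\lambda s^2\geq s/2=\tau/4 . \qedhere
\]
\end{proof}

We now introduce a smoothing kernel. Let $\epsilon=\epsilon(d)\in(0,1]$ be a number to be fixed in the next proof. Take a nonzero, smooth, radial and radially nonincreasing function $\chi\geq0$ supported in $B(0,\epsilon/2)$. Define $G$ by
\[
  \widehat G(\eta)=\int e^{i\eta\cdot z}G(z)\,dz=\frac{\chi*\chi(\eta)}{\int\chi^2}.
\]
Then $G$ is an even probability density in the Schwartz class. The function $\widehat G$ is nonnegative, radially nonincreasing and supported in $B(0,\epsilon)$. Also $G\geq c$ on $B(0,1)$, because $\cos(\eta\cdot z)\geq\cos1$ for $|\eta|,|z|\leq1$.

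\begin{lemma}\label{llt}
For a suitable $\epsilon=\epsilon(d)$ we have
\[
  \sup_{a\in\Rd}G*u(a)\leq e^{C\tau}V,\qquad G*u(0)\geq e^{-C\tau}V .
\]
\end{lemma}

\begin{proof}
By \eqref{uhat},
\[
  G*u(a)\leq N:=(2\pi)^{-d}\!\int\widehat G\,e^{-\varphi}\,d\eta,\qquad
  G*u(0)=N':=(2\pi)^{-d}\!\int\widehat G\,e^{-\varphi}\cos\psi\,d\eta .
\]
Put $\sigma(\eta)=(\Id+S)\eta\cdot\eta$. Then $V=(2\pi)^{-d}\int e^{-\sigma/2}d\eta$, and $|\eta|^2\leq\tau\sigma(\eta)$ by \eqref{hess}. We use the inequalities
\[
  0\leq \frac{a^2}2-1+\cos a\leq \frac{a^4}{24},\qquad |a-\sin a|\leq\frac{|a|^3}6,\qquad |\sinh a|\leq\cosh a .
\]
Since $|y|\leq1$ on $\supp\nu$, they give, for $|\eta|\leq1$,
\begin{equation}\label{taylor}
  0\leq\frac\sigma2-\varphi\leq|\eta|^2(1+\sigma),\qquad \varphi\geq\frac\sigma3-1,\qquad|\psi|\leq|\eta|\,\sigma .
\end{equation}

We first show that $N'\geq cV$. On the support of $\widehat G$, \eqref{taylor} yields
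\[
  e^{-\varphi}\cos\psi\geq e^{-\sigma/2}-\tfrac12\epsilon^2\sigma^2e^{1-\sigma/3}\geq e^{-\sigma/2}-c_0\epsilon^2e^{-\sigma/4},
\]
with an absolute constant $c_0$. The substitution $\eta\mapsto\sqrt2\,\eta$ and the monotonicity of $\widehat G$ give $\int\widehat Ge^{-\sigma/4}\leq2^{d/2}\int\widehat Ge^{-\sigma/2}$. We fix $\epsilon$ so that $c_0\epsilon^22^{d/2}\leq1/2$. Then
\[
  N'\geq\tfrac12(2\pi)^{-d}\int\widehat G\,e^{-\sigma/2}\,d\eta .
\]
Choose $\epsilon_1=\epsilon_1(d)>0$ such that $\widehat G\geq1/2$ on $B(0,\epsilon_1)$. The ellipsoid $\{\sigma<\epsilon_1^2\}$ lies in this ball and has volume $cV$. Hence $N'\geq cV$.

Next let $b$ stand for $\psi$ or for $0$. We have $0\leq1-\widehat G(\eta)\leq C|\eta|^2$. So for $|\eta|\leq1$, by \eqref{taylor},
\[
  \bigl|\widehat Ge^{-\varphi}\cos b-e^{-\sigma/2}\bigr|
  \leq e^{-\varphi}\Bigl[(1-\widehat G)+\frac{b^2}2+\Bigl(\frac\sigma2-\varphi\Bigr)\Bigr]
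  \leq C|\eta|^2e^{-\sigma/4}.
\]
For $|\eta|>1$ the left-hand side equals $e^{-\sigma/2}$ and obeys the same final bound. Integrating and using $|\eta|^2\leq\tau\sigma$, we get
\[
  |N-V|+|N'-V|\leq C\tau V .
\]
Thus $N\leq e^{C\tau}V$ and $N'\geq\max\{c,1-C\tau\}V$. The last maximum is at least $e^{-C\tau}$ with a larger $C$.
\end{proof}

We now remove the smoothing.

\begin{prop}\label{core}
There is $L=L(d)$ such that $e^{-L\omega}q(x)\leq p(x)\leq e^{L\omega}q(x)$.
\end{prop}

\begin{proof}
The exponential factors cancel in the quotient $u(a+z)u(a-z)/u(a)^2$. Therefore Lemma \ref{product} gives
\begin{equation}\label{key}
  u(a+z)\,u(a-z)\geq u(a)^2e^{-2g(z)},\qquad a,z\in\Rd .
\end{equation}
By Lemma \ref{sub}(2), $g(z)\leq4\omega(1+|z|^2)$. Since $G$ is even, \eqref{key} and Jensen's inequality yield
\[
  G*u(a)=\int G(z)\,\frac{u(a+z)+u(a-z)}2\,dz\geq u(a)\int G(z)e^{-g(z)}dz\geq u(a)\,e^{-C\omega}.
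\]
Lemmas \ref{llt} and \ref{upper} now give
\begin{equation}\label{sup}
  M:=\sup_{a\in\Rd}u(a)\leq e^{C\omega}V .
\end{equation}

For the lower bound let $N'=G*u(0)$, and consider the probability measure $\pi(dz)=G(z)u(z)\,dz/N'$. Recall that $G\geq c$ on $B(0,1)$ and that $\tau\leq1$. So by Lemma \ref{llt},
\[
  \int_{B(a,1)}u(z)\,dz\leq C\,G*u(a)\leq CN',\qquad a\in\Rd .
\]
Cover $\Rd$ by unit balls centred at the points of a lattice. The rapid decay of $G$ then gives $\int|z|^2\,\pi(dz)\leq C$, and hence $\int g\,d\pi\leq C\omega$.

Taking $a=z$ in \eqref{key}, we get $u(z)\leq e^{g(z)}\sqrt{u(0)M}$. By Jensen's inequality again,
\[
  \frac1{N'}=\int\frac{\pi(dz)}{u(z)}\geq\frac{1}{\sqrt{u(0)M}}\int e^{-g}\,d\pi\geq\frac{e^{-C\omega}}{\sqrt{u(0)M}} .
\]
Lemmas \ref{llt} and \ref{upper} give $N'\geq e^{-C\omega}V$. Together with \eqref{sup} this yields
\[
  u(0)\geq e^{-C\omega}(N')^2/M\geq e^{-C\omega}V .
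\]
The proposition follows from \eqref{ratio}.
\end{proof}

We return to general $\nu$, $t$ and $r$.

\begin{proof}[Proof of Theorem \ref{main}]
By scaling, Proposition \ref{core} says that
\[
  e^{-L\omega_{t,r}}q_{t,r}\leq p^r_t\leq e^{L\omega_{t,r}}q_{t,r}.
\]
Convolving with $\bar P^r_t$ gives \eqref{maintwo}. By Lemma \ref{sub}(3), $p_t(x)/p_t(0)\geq p^r_t(x)/p^r_t(0)$, and \eqref{mainlow} follows. The bounds on the error term are contained in Lemma \ref{omega}.
\end{proof}

\begin{lemma}\label{pref}
If \eqref{B} holds, then
\[
  \frac{q_{t,r}(x)}{q_{t,r}(0)}\geq\bigl(1+\tau_{t,r}I_{t,r}(x)\bigr)^{-d/2}e^{-I_{t,r}(x)} .
\]
\end{lemma}

\begin{proof}
Let $\xi=\xi_{t,r}(x)$. Since $a\sinh a\geq2(\cosh a-1)$, we have
\[
  I_{t,r}(x)=t\bigl(\xi\cdot\nabla\Lambda_r(\xi)-\Lambda_r(\xi)\bigr)\geq t\Lambda_r(\xi).
\]
By \eqref{hess}, $\nabla^2\Lambda_r(\xi)\leq Q_r+r^2\Lambda_r(\xi)\Id$. Also $r^2\Id\leq\tau_{t,r}(r^2\Id+tQ_r)$. Hence
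\[
  r^2\Id+t\nabla^2\Lambda_r(\xi)\leq\bigl(1+\tau_{t,r}I_{t,r}(x)\bigr)(r^2\Id+tQ_r),
\]
and it remains to take determinants.
\end{proof}

Combining \eqref{mainlow} with Lemmas \ref{pref} and \ref{upper}, we obtain
\begin{equation}\label{gbound}
  g_t(x)\leq I_{t,r}(x)+\frac d2\log\bigl(1+(1\wedge4\omega_{t,r})I_{t,r}(x)\bigr)+2L\omega_{t,r}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{gauss}]
By \eqref{gbound}, $g_t(x)\leq(1+2d\omega_{t,r})I_{t,r}(x)+2L\omega_{t,r}$. Part 1 follows from Lemma \ref{omega}(1) and $I_{t,r}(x)\leq Q_r^{-1}x\cdot x/(2t)$. Part 2 follows from $g_t\leq g_t^{h(t)}$, Lemma \ref{omega}(2) and \eqref{diag}.
\end{proof}

\begin{lemma}\label{rate}
Suppose that $Q_r$ is positive definite. Then
\[
  \frac{I_{t,r}(x)}{\|x\|_r\log(|x|/t)}\to1\qquad\text{as }|x|/t\to\infty .
\]
\end{lemma}

\begin{proof}
Since $I_{t,r}(x)=tI_{1,r}(x/t)$, we may take $t=1$. The norm dual to $\|\cdot\|_r$ is $\|\xi\|^*=\max\{\xi\cdot y:y\in\supp\nu_r\}$. Fix $\varepsilon\in(0,1)$. We claim that
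\[
  c_1e^{(1-\varepsilon)\|\xi\|^*}-c_2\leq\Lambda_r(\xi)\leq c_3e^{(1+\varepsilon)\|\xi\|^*},\qquad\xi\in\Rd .
\]
The upper bound follows from $\cosh a-1\leq a^2e^{|a|}$.

For the lower bound choose $\rho>0$ with $2\rho|\xi|\leq\varepsilon\|\xi\|^*$ for all $\xi$. Cover $\supp\nu_r$ by finitely many open balls of radius $\rho$, each of positive $\nu_r$ measure. One of them contains a point $y$ with $\xi\cdot y=\|\xi\|^*$. On that ball $\xi\cdot y\geq(1-\varepsilon)\|\xi\|^*$, and the claim follows.

Finally, for $b,c>0$ and $\|x\|_r\geq bc$,
\[
  \sup_\xi\bigl(\xi\cdot x-ce^{b\|\xi\|^*}\bigr)=\frac{\|x\|_r}{b}\Bigl(\log\frac{\|x\|_r}{bc}-1\Bigr).
\]
We let $|x|\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
Put $J=\|x\|_r\log(|x|/t)$. For $|x|\geq ct$ with $c$ large, Lemma \ref{rate} gives $I_{t,r}(x)\leq(1+\varepsilon/2)J$. By \eqref{gbound}, it then suffices to check that $(1+\omega_{t,r})/J\to0$ as $c\to\infty$, uniformly in the stated range.

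If $t\geq t_0$ and $|x|\geq ct$, then $\omega_{t,r}\leq\omega_{t_0,r}$ and $J\geq(ct_0/r)\log c$. This proves part 1, and also part 2 for $t\geq1$. If $t\leq1$ and $|x|\geq c\geq e$, then $J\geq(c/r)\log(e/t)$, and Lemma \ref{omega}(3) applies.

For $t\leq 1$ and $|x|\leq c$, Lemma \ref{sub} gives $g_t(x)\leq4(1+c^2/r^2)\,\omega_{t,r}$. Lemma \ref{omega}(3) then yields the last assertion.
\end{proof}

\section{Application to L\'evy measures with bounded support}\label{bounded}

In this section $\supp\nu\subset\{|y|\leq r\}$, so that $p_t=p^r_t$ and $\bar P^r_t=\delta_0$.

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{trunc}, formula \eqref{saddle}]
By Theorem \ref{main}, $|\log(p_t/q_{t,r})|\leq c/t$ for $t\geq t_0$. By \eqref{hess},
\[
  1\leq\frac{\det\bigl(r^2\Id+t\nabla^2\Lambda_r(\xi)\bigr)}{\det\bigl(t\nabla^2\Lambda_r(\xi)\bigr)}\leq\Bigl(1+\frac{r^2\|Q_r^{-1}\|}{t}\Bigr)^d .
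\]
These two estimates give \eqref{saddle}.
\end{proof}

By Lemmas \ref{upper} and \ref{rate}, the reverse of \eqref{xlogx} holds here with $1-\varepsilon$ in place of $1+\varepsilon$, once $|x|/t$ is large. So the constant in Theorem \ref{poisson} is optimal. We now show that for small times the error term in Theorem \ref{main} has the correct order.

\begin{prop}\label{optimal}
If \eqref{B} holds for all $t>0$, then there is $c>0$ such that for all small $t$
\[
  \Delta_t:=\max_{|z|\leq r}\Bigl|\log\frac{p_t(z)}{q_{t,r}(z)}\Bigr|\geq c\,\omega_{t,r}.
\]
\end{prop}

\begin{proof}
Compare the quotient $p_t/q_{t,r}$ at $0$ and at $z$. Lemma \ref{pref} gives
\begin{equation}\label{Delta}
  2\Delta_t\geq g_t(z)-I_{t,r}(z)-\frac d2\log\bigl(1+I_{t,r}(z)\bigr),\qquad|z|\leq r .
\end{equation}
By convexity and Lemma \ref{rate}, $I_{t,r}\leq c_1\log(1/t)$ on this ball for small $t$. So $2\Delta_t\geq\omega_{t,r}-c_2\log(1/t)$. It remains to prove that $\Delta_t\geq\frac14\log(1/t)$ for small $t$.

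Fix $z$ with $\|z\|_r=1/4$, and put $\rho=|z|/2$. Then $\|z\|_\rho\geq2$, so Lemmas \ref{upper} and \ref{rate} give $p^\rho_t(z)\leq t\,p^\rho_t(0)$ for small $t$. By \eqref{split},
\[
  p_t(z)\leq p^\rho_t(z)+t|\bar\nu_\rho|\,p^\rho_t(0)\leq c_3\,t\,p_t(0).
\]
Thus $g_t(z)\geq\log(1/t)-\log c_3$. On the other hand $I_{t,r}(z)\sim\frac14\log(1/t)$ as $t\to0$. The required bound follows from \eqref{Delta}.
\end{proof}

\subsection{L\'evy measures with a density near the boundary}

\begin{proof}[Proof of Theorem \ref{trunc}, formula \eqref{explicit}]
We may assume that $r=1$. Put $S=\nabla^2\Lambda_1(\xi)$ and $\lambda=|\xi|$. By \eqref{saddle} it suffices to prove that
\begin{equation}\label{det}
  \det S\asymp(1+|x|/t)^d\,\bigl[\log(e+|x|/t)\bigr]^{1-d},
\end{equation}
where $x/t=\int y\sinh(\xi\cdot y)\,\nu(dy)$. For $\lambda\leq1$ both sides are comparable with $1$.

Let $\lambda\geq1$, $\theta=\xi/\lambda$ and $a=e^\lambda\lambda^{-(d+1)/2}$. The set $\{|y\cdot\theta|\leq1/2\}$ contributes $O(\lambda e^{\lambda/2})$ to $S$ and to $x/t$, and this is $O(a/\lambda)$. On the rest of the unit ball $\nu$ is comparable with the Lebesgue measure.

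For $0<s<1/2$, the section of the ball by $\{y\cdot\theta=1-s\}$ is a $(d-1)$-dimensional ball of radius comparable with $\sqrt s$. Also $\int_0^{1/2}e^{-\lambda s}s^k\,ds\asymp\lambda^{-k-1}$ for fixed $k\geq0$. Therefore, in the sense of quadratic forms,
\[
  S\asymp a\,\theta\theta^T+\frac a\lambda\,(\Id-\theta\theta^T).
\]
In the same way $c_1a\leq\theta\cdot x/t\leq|x|/t\leq c_2a$. Hence $\det S\asymp a^d\lambda^{1-d}$, $1+|x|/t\asymp a$ and $\log(e+|x|/t)\asymp\lambda$. This proves \eqref{det}.
\end{proof}

\section{Application to tempered stable processes}

\begin{proof}[Proof of Theorem \ref{tempered}]
Here $\Phi(\xi)\asymp|\xi|^2\wedge|\xi|^\alpha$; see \cite[Section 5]{Sz}. So \eqref{B} holds for all $t>0$, and $p_t(0)\geq c_1t^{-d/2}$. The Gaussian term is given by Theorem \ref{gauss}(1). Since $g_t\leq g_1$ for $t\geq1$, it remains to prove that
\begin{equation}\label{gbeta}
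  g_1(x)\leq c\,(1+|x|^\beta),\qquad x\in\Rd .
\end{equation}

By the differentiation theorem for measures, $\liminf_{\rho\to0}\mu(B(\theta,\rho))/\rho^d>0$ for $\mu$-almost every $\theta$. Since $\mu$ is nondegenerate, we can choose linearly independent unit vectors $\theta_1,\dots,\theta_d$ such that $\mu(B(\theta_j,\rho))\geq c_2\rho^d$ for $0<\rho\leq1$.

Let $s\geq2$. The ball $B(s\theta_j,1)$ contains all points $s'\theta'$ with $|\theta'|=1$, $|s'-s|<1/2$ and $|\theta'-\theta_j|<1/(2s)$. Hence $\nu(B(s\theta_j,1))\geq e^{-c_3s^\beta}$. The density $p^1_1$ is bounded below on $B(0,1)$, and $\bar P^1_1\geq e^{-|\bar\nu_1|}\bar\nu_1$. So \eqref{split} gives
\[
  p_1(s\theta_j)\geq c_4\,\nu(B(s\theta_j,1))\geq c_4e^{-c_3s^\beta}.
\]
By symmetry and continuity, $g_1(s\theta_j)\leq c_5(1+|s|^\beta)$ for all real $s$.

Now write $x=\sum_js_j\theta_j$, where $|s_j|\leq c_6|x|$. Repeated use of Lemma \ref{sub}(1) gives $g_1(x)\leq2^d\sum_jg_1(s_j\theta_j)$, and \eqref{gbeta} follows.
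\end{proof}

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{metric}]
Write $g=g_t$, and let $\Phi$ include the Gaussian part. By Lemma \ref{product}, as in Lemma \ref{sub}, the function $g$ is finite and even, and it satisfies Lemma \ref{sub}(1). For $x\neq0$ we have
\[
  p_t(0)-p_t(x)=(2\pi)^{-d}\int(1-\cos(\xi\cdot x))e^{-t\Phi(\xi)}d\xi>0,
\]
so $g(x)>0$. It remains to show that $\sqrt g$ is subadditive. This uses only the stated properties of $g$, and the elementary argument may well be known.

Fix $x,y$ and put $K=\frac12\bigl(g(x+y)-g(x)-g(y)\bigr)$. For $(a,b)\in\mathbb Z^2$ define
\[
  E(a,b)=g(ax-by)-\bigl(a^2g(x)-2abK+b^2g(y)\bigr).
\]
Quadratic forms satisfy the parallelogram identity, so
\[
  E(v+w)+E(v-w)\leq2E(v)+2E(w),\qquad v,w\in\mathbb Z^2 .
\]
Moreover $E(1,0)=E(0,1)=E(1,-1)=0$.

Call a pair $\{v,w\}$ good if $E(v)\leq0$, $E(w)\leq0$ and $E(v+w)\leq E(v)+E(w)$. The pair $\{(1,0),(0,1)\}$ is good. If $\{v,w\}$ is good, then $E(v+w)\leq0$ and
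\[
  E(2v+w)\leq2E(v+w)+2E(v)-E(w)\leq E(v+w)+3E(v)\leq E(v+w)+E(v).
\]
So $\{v,v+w\}$ is good, and by symmetry so is $\{v+w,w\}$.

These two steps generate the Stern--Brocot tree, which contains every $(a,b)$ with $a,b$ positive and coprime. Hence $E(a,b)\leq0$ for all such $a,b$. As $g\geq0$, we conclude that $2K\leq sg(x)+g(y)/s$ for every positive rational $s=a/b$. Therefore $K\leq\sqrt{g(x)g(y)}$, which is the triangle inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKK1} Z.-Q. Chen, P. Kim, T. Kumagai, {\it Weighted Poincar\'e inequality and heat kernel estimates for finite range jump processes}, Math. Ann. 342 (2008), 833--883.

\bibitem{CKK2} Z.-Q. Chen, P. Kim, T. Kumagai, {\it Global heat kernel estimates for symmetric jump processes}, Trans. Amer. Math. Soc. 363 (2011), 5021--5055.

\bibitem{Dan} H. E. Daniels, {\it Saddlepoint approximations in statistics}, Ann. Math. Statist. 25 (1954), 631--650.

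\bibitem{Gin} J. Ginibre, {\it General formulation of Griffiths' inequalities}, Comm. Math. Phys. 16 (1970), 310--328.

\bibitem{GKPZ} A. Grigor'yan, Yu. Kondratiev, A. Piatnitski, E. Zhizhina, {\it Point-wise estimates for nonlocal heat kernel of convolution type operators}, arXiv:1707.06709.

\bibitem{GS} T. Grzywny, K. Szczypkowski, {\it L\'evy processes: concentration function and heat kernel bounds}, Bernoulli 26 (2020), 3191--3223.

\bibitem{JKLS} N. Jacob, V. Knopova, S. Landwehr, R. L. Schilling, {\it A geometric interpretation of the transition density of a symmetric L\'evy process}, Sci. China Math. 55 (2012), 1099--1126; arXiv:1105.5016.

\bibitem{KSz} K. Kaleta, P. Sztonyk, {\it Estimates of transition densities and their derivatives for jump L\'evy processes}, J. Math. Anal. Appl. 431 (2015), 260--282.

\bibitem{Kn} V. Knopova, {\it Compound kernel estimates for the transition probability density of a L\'evy process in $\mathbb R^n$}, Theory Probab. Math. Statist. 89 (2014), 57--70.

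\bibitem{KK} V. Knopova, A. Kulik, {\it Exact asymptotic for distribution densities of L\'evy functionals}, Electron. J. Probab. 16 (2011), 1394--1433.

\bibitem{KS} V. Knopova, R. L. Schilling, {\it Transition density estimates for a class of L\'evy and L\'evy-type processes}, J. Theoret. Probab. 25 (2012), 144--170.

\bibitem{Pr} T. McMurray Price, {\it An inequality for the heat kernel on an Abelian Cayley graph}, arXiv:1612.07306.

\bibitem{RSD} O. Regev, N. Stephens-Davidowitz, {\it An inequality for Gaussians on lattices}, SIAM J. Discrete Math. 31 (2017), 749--757; arXiv:1502.04796.

\bibitem{Sato} K. Sato, {\it L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{Sto} C. Stone, {\it A local limit theorem for nonlattice multi-dimensional distribution functions}, Ann. Math. Statist. 36 (1965), 546--551.

\bibitem{Sz} P. Sztonyk, {\it Estimates of densities for L\'evy processes with lower intensity of large jumps}, arXiv:1505.04831.

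\end{thebibliography}
\end{document}
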